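\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\V{\mathcal{V}}
\def\A{\mathcal{A}}
\def\e{\varepsilon}
\def\db{\bar\partial}
\def\Pol{\mathrm{Pol}}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{On the Free Energy and Skew Orthogonal Polynomials\\ of Planar Symplectic Ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute, up to a factor $1+o(1)$, the partition function of a planar symplectic ensemble
in terms of that of the normal matrix model, and we find the strong asymptotics of the planar
skew orthogonal polynomials. The potential is real analytic and need not be radial. The droplet
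is connected and may have any number of holes. Both results come from a description of the
small eigenvalues of multiplication by $\Im z$, compressed to polynomials. Near the boundary of
the droplet this is a Toeplitz operator, which we factor, following Shcherbina, into a positive
operator and a two diagonal one.
\end{abstract}

\section{Introduction and main results}\label{sec:1}

The planar symplectic ensemble is the system of $N$ points in $\C$ whose joint density is
proportional to the integrand of
\begin{equation}\label{ZH}
Z_N^{\mathbb H}=\frac1{N!}\int_{\C^N}\prod_{j<k}|z_j-z_k|^2|z_j-\bar z_k|^2
\prod_{j=1}^N|z_j-\bar z_j|^2e^{-nQ(z_j)}dA(z_j).
\end{equation}
Throughout, $n=2N$, $z=x+iy$ and $dA=dx\,dy/\pi$. The potential $Q:\C\to\R\cup\{+\infty\}$
is lower semicontinuous, finite on a set of positive area, and
\begin{equation}\label{condQ}
Q(\bar z)=Q(z),\qquad \liminf_{z\to\infty}Q(z)/\log|z|>2 .
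\end{equation}
For $Q=|z|^2$ the points $z_j,\bar z_j$ are the eigenvalues of a quaternion Ginibre matrix.
In general they form a Pfaffian Coulomb gas, in which every charge is repelled by its mirror
image (see \cite{ABK,BF,Ka}). Its determinantal counterpart is the normal matrix model,
\begin{equation}\label{ZC}
Z_n^{\C}=\frac1{n!}\int_{\C^n}\prod_{j<k}|z_j-z_k|^2\prod_{j=1}^ne^{-nQ(z_j)}dA(z_j).
\end{equation}

The global regime is the same for the two models \cite{BC,ST}. It is governed by the
probability measure $\sigma$ which minimizes
$I[\mu]=-\iint\log|z-w|\,d\mu\,d\mu+\int Q\,d\mu$. The support $S$ of $\sigma$ is called the
droplet. If $Q$ is smooth near $S$, then $d\sigma=\rho\,\mathbf 1_S\,dA$ with
$\rho=\partial\db Q$. Moreover, for a suitable constant $c_0$ the $C^1$ function
\[
\check Q(z)=2\int\log|z-\zeta|\,d\sigma(\zeta)+c_0
\]
equals $Q$ on $S$ and does not exceed it quasi-everywhere.

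Finer questions have been studied mostly for (\ref{ZC}). For connected droplets the prediction
of \cite{JMP,ZW} is
\begin{equation}\label{ZW}
\log Z_n^{\C}=-n^2I[\sigma]-\frac n2\log n+\frac n2\int\log\frac{2\pi}{\rho}\,d\sigma
-\frac{\chi(S)}{12}\log n+\mathcal F+o(1),
\end{equation}
where $\chi(S)$ is the Euler characteristic and $\mathcal F$ is a constant. This was proved
with an error $o(n)$ for general $Q$ in \cite{LS1}, and in full for radial $Q$ in \cite{BKS}.
Quadratic potentials with a point charge are treated in \cite{BSY,BYY}. Strong asymptotics of
the polynomials orthogonal with respect to
\[
(f,g)=\int f\bar g\,e^{-nQ}dA
\]
were obtained for general real analytic $Q$ by Hedenmalm and Wennman \cite{HW}; see also
\cite{He}.

For (\ref{ZH}) the scalar product has to be replaced by the skew symmetric form
\begin{equation}\label{skew}
\langle f,g\rangle=\int\big(f(z)g(\bar z)-f(\bar z)g(z)\big)(z-\bar z)e^{-nQ}dA
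=-4i\,(yg,f^*),
\end{equation}
where $f^*(z)=\overline{f(\bar z)}$. Let $\Pol_n$ be the space of polynomials of degree less
than $n$. The skew orthogonal polynomials $q_n$, $q_{n+1}$ are the monic polynomials of degrees
$n$, $n+1$ which are orthogonal to $\Pol_n$ with respect to (\ref{skew}). The second one is
defined up to a multiple of the first.

Much less is known in this case. The skew orthogonal polynomials have been constructed for
special weights, mainly radial ones and those whose orthogonal polynomials obey a three term
recurrence \cite{AEP,Ka}. The expansion of $\log Z_N^{\mathbb H}$ was found by Byun, Kang and
Seo \cite{BKS} for radial $Q$ (see also \cite{BKSY}), where $Z_N^{\mathbb H}$ is a product of
one dimensional integrals. These are the results closest to ours. For a general potential we
know of no asymptotic formula for $q_n$, and of no expansion of $\log Z_N^{\mathbb H}$ beyond
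the leading term.

Below we give the asymptotics of $q_n$ and $q_{n+1}$, and we compute
$2\log Z_N^{\mathbb H}-\log Z_n^{\C}$ through the constant term. We work under the following
conditions.

\begin{description}
\item[C1.] \textit{$Q$ satisfies (\ref{condQ}). In a neighborhood of $S$ it is real analytic
and $\rho>0$.}
\item[C2.] \textit{$S$ is connected.}
\item[C3.] \textit{$S$ is the closure of an open set bounded by finitely many disjoint
nonsingular analytic Jordan curves.}
\item[C4.] \textit{$Q>\check Q$ outside $S$.}
\end{description}

Put $L=\log\rho$. Every component $U$ of $\widehat\C\setminus S$ is a Jordan domain. We fix a
conformal map $\phi$ of $U$ onto $\{1<|w|\le\infty\}$, regard a function $f$ on $\partial U$
as a function of $w=\phi(z)=e^{i\theta}$, and write $f_k$ for its Fourier coefficients.

The set $S\cap\R$ consists of $m\ge1$ intervals $J_j=[x_j^-,x_j^+]$, numbered from left to
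right, with indices taken modulo $m$. Let $U_j$ be the component which contains the gap
following $J_j$, so that $\infty\in U_m$. It is invariant under conjugation, so its map
$\phi_j$ can be chosen to commute with conjugation. Hence $\partial U_j$ meets $\R$ at exactly
two points, and at right angles. We normalize
\[
\phi_j(x_j^+)=1,\qquad \phi_j(x_{j+1}^-)=-1,\qquad \phi_m(z)\sim z/\mathfrak c\quad(z\to\infty).
\]
Then $\phi_j'>0$ at real points and $\mathfrak c>0$. The closures of the remaining components
do not meet $\R$.

On $\partial U_j$ the function $y$ has just two zeros $w=\pm1$, and they are simple. Therefore
\begin{equation}\label{fact0}
y=\sin\theta\cdot P(e^{i\theta}),\qquad P>0,\qquad P(\pm1)=(\phi_j^{-1})'(\pm1),
\end{equation}
where $P$ is analytic and even in $\theta$. We set $p=\log P$ and
$g_j(w)=\exp\{p_0/2+\sum_{k\ge1}p_kw^{-k}\}$. On the remaining boundary curves we set
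$p=\log|y|$. Our first result is

\begin{theorem}\label{thm:1}
Under conditions C1--C4, as $n=2N\to\infty$,
\begin{equation}\label{main}
2\log Z_N^{\mathbb H}=\log Z_n^{\C}+n\int\log|4y|\,d\sigma+\mathcal B+o(1),
\end{equation}
where
\begin{multline}\label{B}
\mathcal B=\Big(1-\frac m2\Big)\log2-\frac18\int_S\frac{\partial_yL}{y}\,dA\\
+\frac14\sum_{U}\sum_{k\in\mathbb Z}|k|\,p_k(p_{-k}-L_{-k})
-\sum_{U_1,\dots,U_m}\sum_{k\ge1}\Big(p_{2k}-\frac12L_{2k}\Big).
\end{multline}
The first sum is over all components $U$ of $\widehat\C\setminus S$, and in each term the
Fourier coefficients are those on the boundary of the component.
\end{theorem}

Together with \cite{LS1} this gives

\begin{corollary}\label{c:1}
Let C1--C4 hold and let $Q$ be smooth on $\C$. Then
\[
\log Z_N^{\mathbb H}=-2N^2I[\sigma]-\frac N2\log N
+N\int\log\frac{4\sqrt\pi\,|y|}{\sqrt\rho}\,d\sigma+\mathcal E_N,\qquad \mathcal E_N=o(N).
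\]
For any $Q$ satisfying C1--C4, (\ref{ZW}) holds along even $n$ if and only if
\[
\mathcal E_N=-\frac{\chi(S)}{24}\log(2N)+\frac{\mathcal F+\mathcal B}{2}+o(1).
\]
\end{corollary}

\begin{remark}
We do not prove (\ref{ZW}) itself, and we do not treat disconnected droplets. Theorem
\ref{thm:1} transfers every case of (\ref{ZW}) that satisfies C1--C4 to the symplectic
ensemble. If $Q$ is radial and $S=\{r_0\le|z|\le r_1\}$, then
$\mathcal B=\frac14\log(\rho(r_0)/\rho(r_1))$, plus $\frac12\log 2$ when $r_0=0$. This agrees
with \cite{BKS}.
\end{remark}

To state the second result, let $\V_j$ and $\mathcal H_j$ be holomorphic in $U_j$, real at
$x_j^+$, and such that $2\Re\V_j=\check Q$ in $U_j$ and $\Re\mathcal H_j=L/4$ on
$\partial U_j$. The function $\V_m=\log z+O(1)$ is multivalued, and we continue it through the
upper half plane. Put
\begin{equation}\label{E}
\A_j=\sqrt{\phi_j'}\;e^{\mathcal H_j},\qquad E_j=\A_je^{n\V_j},
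\end{equation}
where the root is positive at $x_j^+$. The functions $E_j$ are single valued. For $j<m$ the
function $E_j$ has a simple pole at $\phi_j^{-1}(\infty)$, while $E_m$ grows like $z^n$.
Define $d_n>0$ by $d_nE_m(z)/g_m(\infty)\sim z^n$.

\begin{theorem}\label{thm:2}
Assume C1--C4. For a suitable choice of $q_{n+1}$ the following holds.

\noindent(i) Uniformly on compact subsets of $\overline{U_j}\setminus\{x_j^+,x_{j+1}^-\}$,
with $w=\phi_j(z)$,
\begin{align*}
q_n(z)&=d_nE_m(z)\,\frac{w^2}{(w^2-1)g_m(w)}\,\big(1+O(n^{-1})\big),&&j=m,\\
q_{n+1}(z)&=\mathfrak c\,d_nE_m(z)\,\frac{w}{g_m(w)}\,\big(1+O(n^{-1})\big),&&j=m,\\
q_n(z)&=d_nE_j(z)\,\frac{w}{(w^2-1)g_j(w)}\,\big(1+O(n^{-1})\big),&&j<m.
\end{align*}

\noindent(ii) Let $Q_\R$ be the holomorphic extension of $Q|_\R$. If
$\mathrm{dist}(z,S\cap\R)\le Cn^{-1/2}$ and $x_j^\pm$ is the end point nearest to $z$, then
\[
q_n(z)=d_n\sqrt{\pi n}\,\rho(x)^{3/4}e^{nQ_\R(z)/2}
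\Big(\frac12\erfc\Big(\pm\sqrt{n\rho(x_j^\pm)}\,(z-x_j^\pm)\Big)+O(n^{-1/2})\Big).
\]

\noindent(iii) $\langle q_n,q_{n+1}\rangle=2\sqrt{2\pi/n}\;\mathfrak c\,d_n^2\,(1+O(n^{-1}))$.
\end{theorem}

The proof also shows that the factors $1+O(n^{-1})$ have asymptotic expansions in powers of
$1/n$.

Both theorems rest on the spectral analysis of one operator. Let $\Pi_n$ be the orthogonal
projection of $L^2(e^{-nQ}dA)$ onto $\Pol_n$, and let
\[
Y_n f=\Pi_n(yf),\qquad f\in\Pol_n .
\]
In the basis of orthonormal polynomials the matrix of $iY_n$ is real and skew symmetric. So the
eigenvalues of $Y_n$ are $\pm\lambda_k$, with $0\le\lambda_1\le\dots\le\lambda_N$. Define
$\gamma_k>0$ by
\begin{equation}\label{gamma}
\sigma\{0<y<\gamma_k\}=(k-1/2)/n .
\end{equation}

\begin{theorem}\label{thm:3}
Under conditions C1--C4 there are $\e_0,C>0$ such that for large even $n$
\[
|\lambda_k-\gamma_k|\le C\gamma_k/n,\qquad 1\le k\le\e_0n .
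\]
In particular, $\|Y_n^{-1}\|\le Cn$.
\end{theorem}

Relation (\ref{fact0}) says that the doubly infinite Toeplitz matrix with symbol $iy$ is a
positive Toeplitz matrix times a two diagonal skew symmetric one. The idea of controlling a
truncated skew symmetric matrix through such a factorization is due to Shcherbina \cite{Sh},
who applied it to the differentiation operator for orthogonal ensembles on the line. Here it
tells us how an eigenfunction of $Y_n$, which runs along a horizontal chord of $S$, passes
through a component of the complement.

The other tools have their own history. The approximate eigenfunctions on the chords are the
usual quasimodes of Berezin--Toeplitz operators (cf.\ \cite{Ch}). Our treatment of the boundary
layer adapts the $\db$-method of \cite{He,HW}. Dividing a symbol by its two zeros is also the
way the eigenvalues of Toeplitz band matrices are found in \cite{BGM}.

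Section \ref{sec:2} contains the proofs of the three theorems. The auxiliary statements used
there are proved in Section \ref{sec:3}.

\section{Proof of the main results}\label{sec:2}

\noindent{\it Proof of Theorem \ref{thm:3}.}
For small real $\lambda$ we construct an approximate solution of $Y_nf=\lambda f$. This gives
an eigenvalue near each $\gamma_k$. A trace formula then shows that there are no others.

Fix an integer $M\ge6$, and let $|\lambda|\le\lambda_0$ with $\lambda_0$ small. The constants
$C,c>0$ do not depend on $n$ or $\lambda$. We use the following terms.
\begin{itemize}
\item A \emph{symbol} is a polynomial in $1/n$ whose coefficients are smooth in $z$ and
$\lambda$. The coefficient of $n^{-k}$ in a symbol $u$ is denoted by $u^{(k)}$.
\item A function is \emph{negligible} if it is supported in a fixed disc and is bounded by
$Cn^{1-M}e^{n\check Q/2}$. Its norm is then $O(n^{1-M})$.
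\item We write $F_1\equiv F_2$ if $|(F_1-F_2,f)|\le Cn^{1-M}\|f\|$ for all $f\in\Pol_{n+2}$.
\end{itemize}

\begin{proposition}\label{p:1}
(i) For $f\in\Pol_{n+2}$ we have $|f|\le Cn(1+|z|)e^{n\check Q/2}\|f\|$. For fixed $k$, the
restriction of $(1+|z|)^ke^{n\check Q/2}$ to the complement of a neighborhood of $S$ has norm
$O(e^{-cn})$.

\noindent(ii) If $F$ is smooth and $\db F$ is negligible, there is a function $R$ such that
$F-R$ is entire, $R=O(z^{n-1})$ at infinity, $\|(1+|z|)R\|\le Cn^{1-M}$, and
$|R|\le Cn^{2-M}e^{n\check Q/2}$ on compact sets.
\end{proposition}

Consider one of the domains $U=U_j$ and drop the index. The functions $\phi$, $\V$, $\A$
continue analytically to a thin two sided collar of $\Gamma=\partial U$. Since
$\check Q\in C^1$, the function $Q-2\Re\V$ vanishes on $\Gamma$ together with its gradient. Its
Laplacian is $4\rho$. Hence in the collar
\begin{equation}\label{v}
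Q-2\Re\V=v^2,\qquad\hbox{and on $\Gamma$:}\quad v=0,\quad|\nabla v|^2=2\rho,\quad \V'=\partial Q,
\end{equation}
with a real analytic $v$. In the part of the collar inside $S$ we thus have
$|E|\le Ce^{n(\check Q-v^2)/2}$.

The next lemma replaces integrals over the collar by integrals over the unit circle.

\begin{lemma}\label{l:1}
There are continuous linear maps $\mathcal R_k$ from smooth functions in the collar to smooth
functions on $\Gamma$, with $\mathcal R_0u=u|_\Gamma$, such that
$\mathcal R=\sum_{k<M}n^{-k}\mathcal R_k$ has the following property. Let $u$ be a symbol
supported in the union of $U$ and the collar, with $|Eu|\le C(1+|z|)^2e^{n\check Q/2}$. Then for
$f\in\Pol_{n+2}$
\begin{equation}\label{l1}
(Eu,f)=\sqrt{\frac{2\pi}n}\int_{-\pi}^{\pi}\mathcal Ru\;\overline{(f/E)}\,\frac{d\theta}{2\pi}
+O(n^{1-M})\|f\|.
\end{equation}
\end{lemma}

If $f\in\Pol_n$, then $f/E$ is holomorphic in $|w|>1$ and vanishes at $w=\infty$. This holds
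both for bounded and for unbounded $U$. So only the part $[\mathcal Ru]_-$ of the Fourier series
with negative indices contributes to (\ref{l1}). On functions of the form $EX$ the operator
$Y_n-\lambda$ therefore acts, to leading order, as the Toeplitz operator
$X\mapsto[(y-\lambda)X]_-$. We invert it by factorization.

\begin{lemma}\label{l:2}
For small complex $\lambda$ we have on $|w|=1$
\begin{equation}\label{fact}
y-\lambda=D_\lambda P_\lambda,\qquad D_\lambda=\frac{(w-w^+)(w-w^-)}{2iw},\qquad
P_\lambda=g^{\rm in}g^{\rm out}.
\end{equation}
The functions $g^{\rm in}$ and $g^{\rm out}$ are holomorphic and have no zeros in neighborhoods
of $\{|w|\le1\}$ and $\{1\le|w|\le\infty\}$ respectively. They and the points $w^\pm$ are
holomorphic in $\lambda$. For $\lambda=0$ we have $w^\pm=\pm1$, $g^{\rm out}=g$ and
$g^{\rm in}(w)=g(1/w)$. For real $\lambda$ we have $|w^\pm|=1$, and for $\Im\lambda>0$ we have
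$|w^+|<1<|w^-|$.

Let $\lambda$ be real, let $\varphi=[\varphi]_-$ be smooth, and let $t$ be a polynomial. Then
\begin{equation}\label{X}
X=\frac{[\varphi/g^{\rm in}]_-+t(w)}{D_\lambda\,g^{\rm out}}
\qquad\hbox{solves}\qquad[(y-\lambda)X]_-=\varphi .
\end{equation}
The function $X$ is a linear combination of $(w-w^+)^{-1}$ and $(w-w^-)^{-1}$ plus a function
which is holomorphic in $1<|w|<\infty$ and smooth up to the circle. If $t$ is constant, then
$X=O(1/w)$ at infinity.
\end{lemma}

The two poles of $X$ are the traces of waves which run along chords of $S$. To describe these
waves, fix $J=J_j$. The line $y=\lambda$ crosses $\partial S$ at points $\zeta^\pm=\zeta_j^\pm$
close to $x_j^\pm$. Let $\Phi=\Phi_j$ be the holomorphic function near $J$ such that
\begin{equation}\label{Phi}
\Phi'=\partial Q,\qquad 2\Re\Phi=Q\qquad\hbox{on the line }y=\lambda,
\end{equation}
normalized to be real at the point of this line with the abscissa of the middle of $J$. As in
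(\ref{v}),
\begin{equation}\label{QPhi}
Q-2\Re\Phi=2\rho\,(y-\lambda)^2+O(|y-\lambda|^3).
\end{equation}
For $\lambda=0$ we have $\Phi=Q_\R/2$.

Near $\zeta^\pm$, let $U$, $\Gamma$, $\V$, $\A$, $E$ refer to the component adjacent to this
point. By (\ref{v}) and (\ref{Phi}), $\Phi-\V$ has a critical point at $\zeta^\pm$, with a
purely imaginary value $i\vartheta^\pm$. For $\lambda=0$, (\ref{v}) and (\ref{QPhi}) give
$\Re(\Phi-\V)=\rho(x^\pm)\Re(z-x^\pm)^2+O(|z-x^\pm|^3)$. So for small $\lambda$ there is a
conformal coordinate $\xi$ near $\zeta^\pm$ with
\begin{equation}\label{xi}
\Phi-\V=i\vartheta^\pm+\xi^2,\qquad \xi'(\zeta^\pm)=\pm\sqrt{\rho(x^\pm)}+O(\lambda).
\end{equation}
With this sign the direction $\xi>0$ points into $U$. Put
\[
\Sigma(\xi)=\sum_{k<M}\frac{(-1)^k(2k-1)!!}{(2n)^k\,\xi^{2k+1}} .
\]

\begin{lemma}\label{l:3}
There are a holomorphic symbol $a$ near $J$, cutoff functions $\chi^\pm$ supported in the
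collars and equal to one near $\zeta^\pm$, and symbols $u^\pm$ supported in
$\mathrm{supp}\,\chi^\pm$, with the following properties. The coefficient $a^{(0)}$ has no
zeros, and for $\lambda=0$ it equals $\rho^{3/4}$ on $J$. With
$\kappa^\pm=a\Sigma(\xi)/\A$,
\begin{equation}\label{u0}
u^{\pm(0)}=(y-\lambda)\chi^\pm\kappa^{\pm(0)}\qquad\hbox{on }\Gamma .
\end{equation}
For any bounded $\alpha^+,\alpha^-\in\C$ there is a smooth function $W$, supported near $J$,
such that
\begin{align}
\db W&=\sum_\pm\alpha^\pm e^{in\vartheta^\pm}E\,\kappa^\pm\,\db\chi^\pm+\hbox{negligible},
\label{W1}\\
(y-\lambda)W&\equiv\sum_\pm\alpha^\pm e^{in\vartheta^\pm}E\,u^\pm+\varrho,\qquad
\|\varrho\|\le C|\alpha^+-\alpha^-|\,n^{-3/4}.\label{W2}
\end{align}
In a fixed neighborhood of $J$,
\begin{equation}\label{W3}
W=2\sqrt{\pi n}\,\big(\alpha^++O(|\alpha^+-\alpha^-|)\big)\,a\,\Theta\,e^{n\Phi},
\end{equation}
where $\Theta=\frac12\erfc(\sqrt n\,\xi)$ near $\zeta^\pm$ and $\Theta=1+O(e^{-cn})$ elsewhere.
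At points of $\overline U$ at a fixed distance from $\zeta^\pm$,
\begin{equation}\label{W4}
W=\sum_\pm\alpha^\pm e^{in\vartheta^\pm}E\,\chi^\pm\big(\kappa^\pm+O(n^{-M})\big).
\end{equation}
\end{lemma}

We now cancel the right hand sides of (\ref{W1}) and (\ref{W2}). Fix $U=U_j$. In this step the
superscripts $+$ and $-$ refer to the two crossing points $\zeta_j^+$ and $\zeta_{j+1}^-$ on
$\partial U$, whose images are $w^+$ and $w^-$. Let $K^\pm(w)$ be the principal part of
$\kappa^\pm$ at $w^\pm$. Its leading coefficient is $r^\pm/(w-w^\pm)$, where
$r^\pm=a^{(0)}\phi'/(\A\xi')$ at the crossing point.

For $\lambda=0$, (\ref{E}) and (\ref{xi}) give $r^\pm=\pm\sqrt{\phi'}$. The root changes sign at
its pole if $U$ is bounded, and keeps its sign through $\infty$ otherwise. Since
$g(\pm1)^2=P(\pm1)$, (\ref{fact0}) yields
\begin{equation}\label{r}
r^+=\frac1{g(1)},\qquad r^-=\frac1{g(-1)}\quad(j<m),\qquad r^-=-\frac1{g(-1)}\quad(j=m).
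\end{equation}

We look for symbols $c^\pm$ which do not depend on $z$, and for a symbol $h_*$ which is
holomorphic in $1<|w|<\infty$ and smooth up to the circle. Given these, set in $\overline U$
\begin{equation}\label{h}
H=c^+K^++c^-K^-+h_*,\qquad h=H-\sum_\pm c^\pm\chi^\pm\kappa^\pm .
\end{equation}
The poles cancel in $h$. We extend $h$ across $\Gamma$ by a fixed linear smooth extension
operator, with support in the union of $U$ and the collar. The smooth function
$\db h+\sum c^\pm\kappa^\pm\db\chi^\pm$ is zero in $U$, so it is $O(|v|^{2M})$ on the other side
of $\Gamma$. By (\ref{v}),
\begin{equation}\label{h1}
E\,\db h+\sum_\pm c^\pm E\,\kappa^\pm\db\chi^\pm\quad\hbox{is negligible.}
\end{equation}
We require in addition that
\begin{equation}\label{h2}
[\mathcal Ru]_-=O(n^{-M}),\qquad\hbox{where}\quad u=(y-\lambda)h+c^+u^++c^-u^- .
\end{equation}
By (\ref{u0}), the coefficient of $n^{-k}$ in $\mathcal Ru$ equals $(y-\lambda)X_k$, where
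\[
X_k=\frac{c^{+(k)}r^+}{w-w^+}+\frac{c^{-(k)}r^-}{w-w^-}+h_*^{(k)},
\]
plus a smooth function determined by $X_0,\dots,X_{k-1}$. So (\ref{h2}) is a triangular system
\begin{equation}\label{sys}
[(y-\lambda)X_k]_-=\varphi_k,\qquad 0\le k<M,\qquad\varphi_0=0,
\end{equation}
and (\ref{X}) solves it.

Take $t$ constant at every step. Then $H=O(1/w)$. Hence $Eh$ has no pole if $U$ is bounded, and
is $O(z^{n-1})$ at infinity otherwise. Since $1/(D_\lambda g^{\rm out})$ has a nonzero residue
at $w^+$, the constants can be chosen so that $c^+=1$. Denote the resulting $h$ and $c^-$ by
$h_j$ and $\tau_j$. For $\lambda=0$, (\ref{r}) gives
\begin{equation}\label{tau}
X_0=\frac{2w}{(w^2-1)g(w)},\qquad \tau_j^{(0)}=1\quad(j<m),\qquad\tau_m^{(0)}=-1 .
\end{equation}

Next we join the pieces. Going once along the line, put
\[
\alpha_1^+=1,\qquad
\alpha_{j+1}^-=\alpha_j^+\tau_je^{in(\vartheta_j^+-\vartheta_{j+1}^-)}\quad(1\le j\le m),\qquad
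\alpha_j^+=\alpha_j^-\quad(2\le j\le m).
\]
Let $W_j$ be the corresponding functions of Lemma \ref{l:3}, and let
\begin{equation}\label{F}
F=\sum_{j=1}^mW_j+\sum_{j=1}^m\alpha_j^+e^{in\vartheta_j^+}E_jh_j .
\end{equation}
By (\ref{W1}) and (\ref{h1}), $\db F$ is negligible. Let $f=F-R\in\Pol_n$ be the polynomial
given by Proposition \ref{p:1}(ii). Relations (\ref{W2}), (\ref{h2}), Lemma \ref{l:1} and
Proposition \ref{p:1}(i) imply
\begin{equation}\label{res}
\|(Y_n-\lambda)f\|\le C|T-1|\,n^{-3/4}+Cn^{1-M},\qquad T=\alpha_1^- .
\end{equation}
If $|T-1|$ is small, then (\ref{W3}) and (\ref{QPhi}), used on the middle third of $J_1$, give
$\|f\|\ge cn^{1/4}$.

To compute $T$, integrate $\partial Q\,dz$ over the boundary of $S\cap\{y>\lambda\}$. By Stokes'
formula the result is $2\pi i\,\sigma\{y>\lambda\}$. On the chords $\partial Q=\Phi_j'$, and on
the arcs from $\zeta_j^+$ to $\zeta_{j+1}^-$ we have $\partial Q=\V_j'$. The holes lying above
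the line contribute zero, because $\partial\check Q$ is holomorphic in them. Thus
$\sum_j(\vartheta_j^+-\vartheta_{j+1}^-)=2\pi\sigma\{y>\lambda\}$, and by (\ref{tau})
\[
T=-e^{2\pi in\sigma\{y>\lambda\}}\big(1+O(|\lambda|+n^{-1})\big).
\]

The function $s\mapsto\sigma\{0<y<s\}$ is smooth on $[0,\lambda_0]$ and has a positive
derivative. So $\gamma_1\ge c/n$, and $\gamma_{k+1}-\gamma_k\ge c/n$ in this range. For
$\lambda=\gamma_k$ we have $n\sigma\{y>\lambda\}=N-k+1/2$, whence $T=1+O(\gamma_k)$. Since $Y_n$
is selfadjoint, (\ref{res}) shows that it has an eigenvalue $\lambda_k^*$ with
\begin{equation}\label{l*}
|\lambda_k^*-\gamma_k|\le C\gamma_k/n,\qquad \gamma_k\le\lambda_0 .
\end{equation}
After decreasing $\lambda_0$, the numbers $\pm\lambda_k^*$ are distinct eigenvalues.

It remains to exclude other small eigenvalues. For this we use the known theorem on the
fluctuations of linear statistics of (\ref{ZC}). Denote by $f^S$ the function which equals $f$
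on $S$ and is its bounded harmonic extension outside $S$. Let $\Delta=\partial_x^2+\partial_y^2$.

\begin{proposition}[\cite{AHM,LS2}]\label{p:2}
Let C1--C4 hold and let $Q$ be smooth on $\C$. Then for every real $f\in C_0^\infty(\C)$ the
expectation in the model (\ref{ZC}) satisfies
\begin{equation}\label{clt}
\log\mathbf E\,e^{\sum f(z_j)}-n\int f\,d\sigma\ \to\
\frac18\int_S\Delta f\,dA+\frac18\int_\C\nabla f^S\cdot\nabla(f^S-L^S)\,dA .
\end{equation}
\end{proposition}

This is proved in \cite{AHM} for droplets bounded by one curve and in \cite[Theorem 1]{LS2} for
connected droplets. Both papers obtain the central limit theorem through the convergence of
Laplace transforms. We deduce from it

\begin{lemma}\label{l:4}
There is a compactly supported distribution $\mathcal N$ on $\R$ such that
\begin{equation}\label{tr}
\Tr\psi(Y_n)-n\int\psi(y)\,d\sigma\to\mathcal N(\psi),\qquad\psi\in C^\infty(\R).
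\end{equation}
Near the origin $\mathcal N$ is a smooth function, and
$\mathcal N(\log|\cdot|)=\mathcal B-\log2$.
\end{lemma}

Let $\eta$ be an even smooth function with
$\mathbf 1_{[-1,1]}\le\eta\le\mathbf 1_{[-2,2]}$. Put $\eta_\e(s)=\eta(s/\e)$, where
$3\e<\lambda_0$. Lemma \ref{l:4} gives
$\Tr\eta_\e(Y_n)=n\int\eta_\e(y)\,d\sigma+O(\e)+o(1)$. By (\ref{l*}) and the midpoint rule,
\[
2\sum_k\eta_\e(\lambda_k^*)=2\sum_k\eta_\e(\gamma_k)+O(\e)
=n\int\eta_\e(y)\,d\sigma+O(\e)+o(1),
\]
since there are $O(\e n)$ terms and each changes by $O(1/n)$. Hence the sum of $\eta_\e$ over
the remaining eigenvalues, counted with multiplicity, is $O(\e)+o(1)$. For a small fixed $\e$
and large $n$ this is less than one, so none of them lies in $[-\e,\e]$. Thus
$\lambda_k=\lambda_k^*$ whenever $\gamma_k\le\e/2$, and Theorem \ref{thm:3} follows.
\hfill$\square$

\medskip

\noindent{\it Proof of Theorem \ref{thm:2}.}
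By (\ref{skew}), a polynomial $q$ is skew orthogonal to $\Pol_n$ if and only if $\Pi_n(yq)=0$.
We repeat the construction above with $\lambda=0$, allowing growth in $U_m$. Now every
$\vartheta^\pm$ equals $0$ or $-\pi$, so $e^{in\vartheta^\pm}=1$. For $j<m$ we keep $h_j$ and
$\tau_j$. In $U_m$ we solve (\ref{sys}) under the constraint
\begin{equation}\label{close}
c^+=\tau_1\cdots\tau_{m-1}\,c^-+O(n^{-M}).
\end{equation}

By (\ref{X}) and (\ref{r}), a polynomial $t$ contributes $\pm it(\pm1)$ to $c^\pm$. At order
zero, (\ref{close}) therefore says that $t(1)=-t(-1)$. We make one of the two choices
\begin{align}
t&=\frac w{2i},&X_0&=\frac{w^2}{(w^2-1)g_m(w)},&c^{\pm(0)}&=\frac12,\label{even}\\
t&=\frac{w^2-1}{2i},&X_0&=\frac{w}{g_m(w)},&c^{\pm(0)}&=0.\label{odd}
\end{align}
At order $k\ge1$, (\ref{close}) prescribes $c^{+(k)}-c^{-(k)}$ in terms of lower orders, and we
meet this condition with a constant $t$. Then $H-X_0=O(1/w)$ at infinity.

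Put $\alpha_j^+=\alpha_j^-=\tau_1\cdots\tau_{j-1}c^-$. Define $F$ by (\ref{F}), with the term
$j=m$ of the second sum replaced by $E_mh$ for the new $h$. The two amplitudes agree on every
chord, so $\varrho=0$ in (\ref{W2}). As before, $f=F-R$ is a polynomial, and
$\|\Pi_n(yf)\|\le Cn^{1-M}$. The polynomial
\[
q=f-Y_n^{-1}\Pi_n(yf)
\]
satisfies $\Pi_n(yq)=0$. By Theorem \ref{thm:3} and Proposition \ref{p:1},
\begin{equation}\label{qF}
q=F+O(n^{3-M}e^{n\check Q/2})\quad\hbox{on compact sets},\qquad
\|(1+|z|)(q-F)\|\le Cn^{2-M}.
\end{equation}
Moreover, $q-E_mX_0=O(z^{n-1})$ at infinity. Hence $q_n=d_nq$ in the case (\ref{even}), and
$q_{n+1}=\mathfrak c\,d_nq$ in the case (\ref{odd}).

By (\ref{W4}) and (\ref{h}), in $\overline{U_m}$ away from the crossing points we have
$F=E_m(H+O(n^{-M}))$. In $\overline{U_j}$, $j<m$, the same holds with the extra factor
$\alpha_j^+$, which is $\frac12+O(n^{-1})$ in the case (\ref{even}). With (\ref{tau}) and
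(\ref{qF}) this proves (i) on bounded sets. The maximum principle extends it to a neighborhood
of infinity.

In the region of (ii) we have $e^{n\check Q/2}\le C|e^{n\Phi}|$ by (\ref{QPhi}). So the terms
$E_jh_j$ are $O(|e^{n\Phi}|)$ there, and (\ref{W3}) gives
\[
q=\sqrt{\pi n}\,\rho(x)^{3/4}e^{n\Phi}\big(\Theta+O(n^{-1/2})\big).
\]
Near an end point put $s=\pm\sqrt{n\rho(x_j^\pm)}(z-x_j^\pm)$. Then
$\sqrt n\,\xi=s+O(|s|^2n^{-1/2})$, and both $s$ and $\sqrt n\,\xi$ have bounded imaginary parts.
Between these two points $\erfc'=O(e^{-c|s|^2})$, and (ii) follows.

For (iii), note that $q_n^*=q_n$ by uniqueness, and that $\|q_n\|\le Cn^{1/2}d_n$. Take $F$ from
the case (\ref{odd}) and compute $(yF,q_n)$ by Lemma \ref{l:1}. In view of (\ref{h2}), only the
zero Fourier coefficient on $\partial U_m$ contributes, up to an error $O(n^{2-M}d_n)$. The
leading term of $\mathcal Ru$ there is $yX_0=tg^{\rm in}$, with mean $-g_m(\infty)/2i$. The mean
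of $q_n/E_m$ is $d_n/g_m(\infty)$. Therefore
\[
\langle q_n,q_{n+1}\rangle=-4i\,(yq_{n+1},q_n)
=2\sqrt{2\pi/n}\;\mathfrak c\,d_n^2\,\big(1+O(n^{-1})\big).
\]
Theorem \ref{thm:2} follows. \hfill$\square$

\medskip

\noindent{\it Proof of Theorem \ref{thm:1}.}
The integrand of (\ref{ZH}) is the Vandermonde determinant of
$z_1,\bar z_1,\dots,z_N,\bar z_N$ multiplied by $\prod(z_j-\bar z_j)e^{-nQ(z_j)}$. By de
Bruijn's formula (see \cite{Ka}),
$Z_N^{\mathbb H}=\mathrm{Pf}\{\langle z^j,z^k\rangle\}_{j,k=0}^{n-1}$. Also
$Z_n^\C=\det\{(z^j,z^k)\}_{j,k=0}^{n-1}$. So (\ref{skew}) gives
\begin{equation}\label{ratio}
(Z_N^{\mathbb H})^2=4^n\,|\det Y_n|\,Z_n^\C .
\end{equation}

Write $\log|s|=\psi_\e(s)+(1-\eta_\e(s))\log|s|$, where $\psi_\e=\eta_\e\log|\cdot|$. The second
summand is smooth. By Lemma \ref{l:4} it contributes to $\log|\det Y_n|$ the amount
\begin{equation}\label{far}
n\int(1-\eta_\e(y))\log|y|\,d\sigma+\mathcal B-\log2+O(\e|\log\e|)+o(1).
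\end{equation}
Since $|s\psi_\e'(s)|\le C|\log\e|$, Theorem \ref{thm:3} gives
\[
\Tr\psi_\e(Y_n)=2\sum_k\psi_\e(\gamma_k)+O(\e|\log\e|).
\]

In the variable $s'=\sigma\{0<y<s\}$ the last sum is a midpoint sum with step $1/n$. The
function $\psi_\e$ is smooth for $s'>0$, and near $s'=0$ it is $\log s'$ plus a smooth function.
Smooth parts give a discrepancy $O(1/n)$ between the sum and $n$ times the integral. For the
logarithm, Stirling's formula gives
\[
\sum_{k=1}^K\log\frac{k-1/2}n-n\int_0^{K/n}\log s'\,ds'\ \to\ \frac12\log2,\qquad K\to\infty .
\]
Hence
\begin{equation}\label{near}
\Tr\psi_\e(Y_n)=n\int\psi_\e(y)\,d\sigma+\log2+O(\e|\log\e|)+o(1).
\end{equation}
We add (\ref{far}) and (\ref{near}), and let first $n\to\infty$ and then $\e\to0$. This gives
$\log|\det Y_n|=n\int\log|y|\,d\sigma+\mathcal B+o(1)$, which by (\ref{ratio}) is (\ref{main}).
\hfill$\square$

\section{Auxiliary results}\label{sec:3}

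\noindent{\it Proof of Proposition \ref{p:1}.}
(i) On a disc of radius $1/n$ centered in $S$ the function $nQ$ varies by $O(1)$. So the mean
value inequality gives $|f|e^{-nQ/2}\le Cn\|f\|$ on $S$. The function $\log|f|-n\check Q/2$ is
subharmonic in $\C\setminus S$, and in $U_m$ it is bounded above after subtraction of
$\log|\phi_m|$. The first claim follows by the maximum principle. By C4, (\ref{condQ}) and lower
semicontinuity, $Q-\check Q\ge c\log(2+|z|)$ outside any neighborhood of $S$. This gives the
second claim.

(ii) We use H\"ormander's estimate \cite[Section 4.2]{Ho} with the subharmonic weight
$n\check Q$. It provides a solution of $\db R=\db F$ with
\[
\int\frac{|R|^2e^{-n\check Q}}{1+|z|^2}\,dA\le\int|\db F|^2e^{-n\check Q}(1+|z|^2)\,dA
\le Cn^{2-2M}.
\]
Near infinity $R$ is holomorphic and $e^{-n\check Q}$ is comparable to $|z|^{-2n}$, so
$R=O(z^{n-1})$. For large $n$ we have $(1+|z|^2)^2e^{-nQ}\le Ce^{-n\check Q}$, which gives the
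norm bound. The pointwise bound follows from the averaged Cauchy--Pompeiu formula
\[
|R(z)|\le Cn\Big(\int_{D}|R|^2dA\Big)^{1/2}+Cn^{-1}\sup_D|\db R|,
\]
where $D$ is the disc with center $z$ and radius $1/n$. \hfill$\square$

\medskip

\noindent{\it Proof of Lemma \ref{l:1}.}
Put $\hat f=f/E$. This function is holomorphic in the collar. By (\ref{v}),
$|\hat f|e^{-nv^2/2}\le C|f|e^{-nQ/2}$, and by Proposition \ref{p:1}, $|\hat f|\le Cn\|f\|$ on
$\Gamma$. Let $\eta_0$ be a cutoff function on $\R$ with small support, equal to one near zero.
Set
\[
\mathcal I(\omega)=\int\hat f\,\omega\,\eta_0(v)\,e^{-nv^2}dA .
\]
Outside the set $\{\eta_0(v)=1\}$ the function $Eu$ has exponentially small norm. Hence
$\overline{(Eu,f)}=\mathcal I(\bar u|\A|^2)+O(e^{-cn})\|f\|$.

Given a smooth $\omega$, define in the coordinates $\phi=e^{s+i\theta}$
\[
\omega^\flat=\sum_{k\le2M}\frac{(-is)^k}{k!}\,\partial_\theta^k
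\Big(\frac{\omega}{\db v}\Big|_\Gamma\Big).
\]
Then $\db\omega^\flat=O(|v|^{2M})$, and $\omega=\omega^\flat\,\db v+2v\,\db v\,\omega_1$ with a
smooth $\omega_1$. Since $2v\,\db v\,e^{-nv^2}=-n^{-1}\db e^{-nv^2}$, integration by parts turns
the contribution of the second term into $n^{-1}\mathcal I(\db\omega_1)+O(e^{-cn})\|f\|$. Since
$\db v\,dA=(2\pi i)^{-1}dv\wedge dz$, the first term contributes
\[
\frac1{2\pi i}\int\eta_0(s)e^{-ns^2}\Big(\oint_{v=s}\hat f\omega^\flat dz\Big)ds .
\]

We move each contour $\{v=s\}$ to $\Gamma$ by Stokes' formula. Between the two curves
$e^{-ns^2}\le e^{-nv^2}$, so the total error is at most
$C\int|\hat f|\,|v|^{2M}e^{-nv^2}dA\le Cn^{-M}\|f\|$. On $\Gamma$ we have
$dz/(2i\,\db v)=|dz|/|\nabla v|$. Therefore
\[
\mathcal I(\omega)=\frac1{\sqrt{\pi n}}\oint_\Gamma\hat f\,\omega\,\frac{|dz|}{\sqrt{2\rho}}
+\frac1n\,\mathcal I(\db\omega_1)+O(n^{-M})\|f\|.
\]
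We iterate this $M$ times and use $|\mathcal I(\omega)|\le C\|f\|$ for the last term. Complex
conjugation gives (\ref{l1}). Finally, $|\A|^2|dz|=\sqrt\rho\,d\theta$ on $\Gamma$, so
$\mathcal R_0u=u|_\Gamma$. \hfill$\square$

\medskip

\noindent{\it Proof of Lemma \ref{l:2}.}
On the circle $y=(\phi^{-1}(w)-\phi^{-1}(1/w))/2i$. This function is holomorphic in a thin
annulus, where its only zeros are the simple zeros $\pm1$. So for small $\lambda$ the function
$y-\lambda$ has exactly two zeros $w^\pm$ there, and they are holomorphic in $\lambda$. Since $y$
is real on the circle, they lie on the circle if and only if $\lambda$ is real. The expansions
\[
w^\pm=\pm\exp\{\pm i\lambda/P(\pm1)+O(\lambda^2)\}
\]
show on which side they lie for $\Im\lambda>0$.

The quotient $P_\lambda=(y-\lambda)/D_\lambda$ is holomorphic in $(w,\lambda)$, and $P_0=P>0$ on
the circle. Hence it has a holomorphic logarithm $\sum_kp_k(\lambda)w^k$. We take
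\[
g^{\rm in}=\exp\Big\{\frac{p_0(\lambda)}2+\sum_{k>0}p_k(\lambda)w^k\Big\},\qquad
g^{\rm out}=\exp\Big\{\frac{p_0(\lambda)}2+\sum_{k<0}p_k(\lambda)w^k\Big\}.
\]

For $X$ given by (\ref{X}) we have
$(y-\lambda)X=g^{\rm in}([\varphi/g^{\rm in}]_-+t)$. This differs from $\varphi$ by a function
without negative Fourier coefficients. The numerator of $X$ is holomorphic outside the circle
and smooth up to it. The same is then true of its difference quotients at $w^\pm$, which gives
the stated form of $X$. The behavior at infinity follows from $D_\lambda\sim w/2i$.
\hfill$\square$

\medskip

\noindent{\it Proof of Lemma \ref{l:3}.}
We first find a holomorphic symbol $a$ and a real analytic symbol $b$ near $J$ such that
\begin{equation}\label{ab}
(y-\lambda)a=(\Phi'-\partial Q)\,b+n^{-1}\partial b+O(n^{-M}).
\end{equation}
By (\ref{QPhi}), the function $\beta=(y-\lambda)/(\Phi'-\partial Q)$ is real analytic, and it
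equals $1/(2i\rho)$ on the line $y=\lambda$. Put $b^{(-1)}=0$ and
\[
b^{(k)}=\beta\Big(a^{(k)}-\frac{\partial b^{(k-1)}}{y-\lambda}\Big),\qquad 0\le k<M.
\]
This solves (\ref{ab}), provided that $\partial b^{(k)}=0$ on the line for every $k$. The
proviso is a first order linear differential equation for $a^{(k)}$ along the line, with
analytic coefficients and leading coefficient $\beta\ne0$. We solve it and continue the solution
holomorphically. All these functions are analytic in $\lambda$ as well.

For $\lambda=0$ the symmetry of $Q$ gives $Q-2\Re\Phi=2\rho(x)y^2+O(y^4)$, whence
$1/\beta=2i\rho(x)-\rho'(x)y+O(y^2)$. The equation for $k=0$ becomes
\[
(\log a^{(0)})'=\beta\,\partial(1/\beta)=3\rho'/(4\rho).
\]
So we may take $a^{(0)}=\rho^{3/4}$ on $J$.

Next we choose the cutoffs. Fix a small $\delta$, and then $\lambda_0\ll\delta$. Let
\[
\Omega=[x^--2\delta,x^++2\delta]\times[-2\delta,2\delta],\qquad
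\Omega_k^\pm=\Omega\cap\{|x-x^\pm|\le k\delta\}.
\]
Let $\chi$ be supported in $\Omega$ and equal to one on
$[x^--\delta,x^++\delta]\times[-\delta,\delta]$. Let $\chi^\pm$ be supported in $\Omega_4^\pm$
and equal to $\chi$ on $\Omega_3^\pm$.

On $\Omega_5^\pm\setminus\Omega_3^\pm$ we have $\Re\xi<0$ and $\Re\xi^2\ge c$. So there
$\frac12\erfc(\sqrt n\,\xi)-1$ and its derivative are $O(e^{-cn})$. Let $\Theta$ equal
$\frac12\erfc(\sqrt n\,\xi)$ on $\Omega_4^\pm$ and one outside $\Omega_5^+\cup\Omega_5^-$, and
interpolate by a fixed partition of unity. Take a smooth $\omega(x)$ which equals one for
$x\le x^-+5\delta$ and zero for $x\ge x^+-5\delta$. Define
\[
\mu=\alpha^++(\alpha^--\alpha^+)\sum_{k\le2M}\frac{(i(y-\lambda))^k}{k!}\,\frac{d^k\omega}{dx^k},
\qquad W=2\sqrt{\pi n}\,\mu\,\chi\,\Theta\,a\,e^{n\Phi}.
\]
Then (\ref{W3}) holds, $\mu=\alpha^\pm$ on $\Omega_5^\pm$, and $\db\mu=O(|y-\lambda|^{2M})$.

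Let $\Omega'$ be obtained from $\Omega$ by removing the points of $\Omega_5^\pm$ at which
$\Re\xi\ge0$. We claim that
\begin{equation}\label{Om}
2\Re\Phi\le\check Q-c(y-\lambda)^2\qquad\hbox{on }\Omega'.
\end{equation}
On $S$ this follows from (\ref{QPhi}). The part of $U$ in $\Omega_5^\pm$ lies in the sector
$|\arg\xi|\le2\pi/3$, because $\Gamma$ is almost vertical there. So at points of $\Omega'\cap U$
we have $2\Re\Phi-\check Q=2\Re\xi^2\le-|\xi|^2$, and (\ref{Om}) follows.

On $\Omega_4^\pm$ the standard estimates of the error function give
\begin{equation}\label{erf}
\begin{split}
|\Theta-\mathbf 1_{\Omega'}|&\le|e^{-n\xi^2}|,\\
2\sqrt{\pi n}\,(\Theta-\mathbf 1_{\Omega'})&=e^{-n\xi^2}\big(\Sigma(\xi)+O(n^{-M})\big)
\qquad\hbox{for }|\xi|\ge c .
\end{split}
\end{equation}
By (\ref{xi}), $e^{n\Phi-n\xi^2}=e^{in\vartheta^\pm}E/\A$. So (\ref{Om}) and (\ref{erf}) imply
(\ref{W4}), and also $|\Theta e^{n\Phi}|\le Ce^{n\check Q/2}$ on $\Omega$.

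In $\db W$ the terms containing $\db\mu$ and $\db\Theta$ are negligible by (\ref{Om}). On
$\Omega'\cap\mathrm{supp}\,\nabla\chi$ we have $|y-\lambda|\ge\delta/2$, so $e^{n\Phi}$ is
exponentially smaller than $e^{n\check Q/2}$ there. The same is true of $E$ on
$\Omega_5^\pm\setminus\Omega_3^\pm$. By (\ref{erf}), the term containing $\db\chi$ therefore
gives (\ref{W1}).

Finally, let $\Psi=2\sqrt{\pi n}\,\mu\chi\Theta\,b\,e^{n\Phi}$. Integration by parts shows that
$n^{-1}e^{nQ}\partial(e^{-nQ}\Psi)$ is orthogonal to all polynomials. Subtracting it from
$(y-\lambda)W$ and using (\ref{ab}), we get
\[
(y-\lambda)W\equiv-2\sqrt{\pi/n}\;\partial(\mu\chi\Theta)\,b\,e^{n\Phi}.
\]
Let $\varrho$ be the term containing $\partial\mu$. By (\ref{QPhi}) its norm is at most
$C|\alpha^+-\alpha^-|n^{-3/4}$. In the other two terms we use (\ref{erf}) and the identity
$\partial\Theta=-\sqrt{n/\pi}\,\xi'e^{-n\xi^2}$ on $\Omega_4^\pm$. This gives (\ref{W2}) with
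\[
u^\pm=\frac b{\A}\Big(2\chi^\pm\xi'-\frac1n\,\Sigma(\xi)\,\partial\chi^\pm\Big).
\]
On $\Gamma$ we have $\Phi'-\partial Q=\Phi'-\V'=2\xi\xi'$. Hence
$2\xi'b^{(0)}=(y-\lambda)a^{(0)}/\xi$ there, which is (\ref{u0}). \hfill$\square$

\medskip

\noindent{\it Proof of Lemma \ref{l:4}.}
Let $0\le\chi_0\le1$ be a symmetric cutoff function which equals one near $S$ and is supported
where $Q$ is analytic. Replace $Q$ by the smooth potential
$\chi_0Q+(1-\chi_0)(\check Q+1+|z|^2)$, which has the same $\sigma$. Replace $y$ by
$\tilde y=\chi_0y$. By Proposition \ref{p:1}(i), the forms $(f,f)$ and $(yf,f)$ on $\Pol_n$
change by $O(e^{-cn})\|f\|^2$, so the eigenvalues change by $O(e^{-cn})$. It is therefore enough
to consider $\tilde Y=\Pi_n\tilde y\,\Pi_n$ for smooth $Q$. Put $\ell=\max|\tilde y|$.

Convergence of Laplace transforms in (\ref{clt}) implies convergence of means and variances. In
particular, $\mathbf E\sum\psi(\tilde y(z_j))-n\int\psi(y)\,d\sigma$ converges to a distribution
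in $\psi$ supported in $[-\ell,\ell]$. It remains to study
\[
\Lambda_n(\psi)=\Tr\psi(\tilde Y)-\mathbf E\sum\psi(\tilde y(z_j))
=\sum_k\big[\psi(\nu_k)-(\psi(\tilde y)e_k,e_k)\big],
\]
where $e_k$ is an orthonormal basis of $\Pol_n$ with $\tilde Ye_k=\nu_ke_k$. As in \cite{LSa},
Taylor's formula at $\nu_k$ gives
\[
|\Lambda_n(\psi)|\le\frac12\max_{[-\ell,\ell]}|\psi''|\sum_k\|(\tilde y-\nu_k)e_k\|^2 .
\]
The last sum equals $\Tr\Pi_n\tilde y^2\Pi_n-\Tr\tilde Y^2$. This is the variance of
$\sum\tilde y(z_j)$, so it is bounded.

For real $\lambda>\ell$ we have $\det(1-\tilde Y/\lambda)=\mathbf E\prod(1-\tilde y(z_j)/\lambda)$.
By (\ref{clt}), $\Lambda_n(\psi)$ thus converges for $\psi(s)=\log(1-s/\lambda)$, and it is zero
for constants. These functions span a dense subspace of $C^2[-\ell,\ell]$. This proves
(\ref{tr}), with a real distribution $\mathcal N$ such that $\mathcal N(1)=0$.

Put $e(\lambda)=\mathcal N(\log(\lambda-\cdot))$. For $\lambda>\ell$ this is the right hand side
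of (\ref{clt}) with $f=\log(\lambda-y)$ on $S$. For this function $\Delta f+|\nabla f|^2=0$. By
the conformal invariance of the Dirichlet integral,
\begin{equation}\label{el}
e(\lambda)=-\frac18\int_S\frac{\partial_yL}{y-\lambda}\,dA
+\frac14\sum_U\sum_{k\in\mathbb Z}|k|\,f_k(f_{-k}-L_{-k}).
\end{equation}
Both sides are holomorphic for $\Im\lambda>0$, so (\ref{el}) holds there too.

We show that each term continues holomorphically to a neighborhood of $\lambda=0$. The first
term is the Cauchy integral of a function which is real analytic near zero. Since
$\partial_yL/y$ is bounded on $S$, its limit as $\lambda\to i0$ is the integral in (\ref{B}). If
$\overline U$ does not meet $\R$, the corresponding term is holomorphic near zero, and at
$\lambda=0$ we have $f_k=p_k$ for $k\ne0$.

For $U=U_j$ and small $\lambda$ with $\Im\lambda>0$, the factorization (\ref{fact}) gives
\[
f_k=p_k(\lambda)-\frac{(w^-)^{-k}}k,\qquad f_{-k}=p_{-k}(\lambda)-\frac{(w^+)^k}k,\qquad k\ge1 .
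\]
Hence the term of $U_j$ in (\ref{el}) equals
\begin{multline*}
\frac14\sum_{k\in\mathbb Z}|k|\,p_k(\lambda)\big(p_{-k}(\lambda)-L_{-k}\big)
-\frac12\log\Big(1-\frac{w^+}{w^-}\Big)\\
-\frac12\sum_{k\ge1}\Big[(w^+)^k\Big(p_k(\lambda)-\frac{L_k}2\Big)
+(w^-)^{-k}\Big(p_{-k}(\lambda)-\frac{L_{-k}}2\Big)\Big].
\end{multline*}
The Fourier coefficients decay exponentially, so this is holomorphic near $\lambda=0$. At
$\lambda=0$ they are even in $k$ and $w^\pm=\pm1$. The last two terms then give
$-\frac12\log2-\sum_{k\ge1}(p_{2k}-\frac12L_{2k})$.

Thus $e$ continues holomorphically to a neighborhood of the origin, and
$e(i0)=\mathcal B-\log2$. By the Stieltjes inversion formula,
$\mathcal N=-\pi^{-1}\Im e'(\cdot+i0)$ is smooth near zero. Consequently
\[
\mathcal N(\log|\cdot|)=\lim_{\delta\downarrow0}\Re e(i\delta)=\mathcal B-\log2 ,
\]
as claimed. \hfill$\square$

\end{document}
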